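\documentclass[12pt]{article}
\usepackage{jheppub}
\usepackage{amsthm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cpn}{$\mathbb{CP}^{N-1}$}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\title{Charged Wormholes, Product States, and the Weak Gravity Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\abstract{Harlow proposed that bulk gauge fields are reconciled with the factorization of the two-sided Hilbert space by being emergent, and found that the large-$N$ \cpn{} model of an emergent photon obeys the weak gravity conjecture up to an order-one factor. I give a model-independent version of this result. In a local theory whose Hilbert space factorizes, the exterior of a charged wormhole can be joined to an empty interior, at a cost per unit area that is bounded by a constant $J$ however much flux ends on the cut. I show that if such a cut does not form a horizon at the radius $L$ of the smallest extremal black hole described by the Maxwell theory, that is if $8\pi GJL<d-2$, then there is a superextremal state. The coefficient is that of the Reissner--Nordstr\"om extremality bound, and for several photons the argument gives the convex hull condition. It needs no large-$N$ limit, no weak coupling among the constituents, and no assumption that the Maxwell term vanishes at the cutoff. An explicit lattice model shows that the condition on $J$ is optimal up to a constant, so factorization alone does not imply the conjecture. The same model shows that the superextremal state need not have fundamental charge.}

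\begin{document}
\maketitle

\section{Introduction}
The eternal black hole in AdS is described by two CFTs, whose joint Hilbert space is a tensor product \cite{Maldacena}. A bulk gauge field sits uneasily with this, since a Wilson line running from one boundary to the other has no gauge-invariant halves. Harlow called this the \textit{factorization problem} \cite{Harlow} (see also \cite{GJ}). He proposed to solve it within bulk field theory, by letting the photon emerge from short-distance variables whose Hilbert space does factorize. His example, the lattice \cpn{} model at large $N$, turned out to obey the weak gravity conjecture \cite{AMNV} up to an order-one factor, and he suggested that every field-theoretic solution would do the same. The purpose of this paper is to determine when that is true.

The qualitative half of this circle of ideas is now well understood. Factorization requires a complete spectrum of charges for any compact gauge group \cite{HO}, and in an axiomatic setting the two properties are equivalent \cite{MW}. These results do not say that any charged state is superextremal. On that question the most general result I know of along these lines is due to Heidenreich, Reece and Rudelius \cite{HRRemergence}. They assume that loops of charged particles make the gauge theory strongly coupled at or below the quantum gravity scale, and deduce the conjecture from one-loop estimates, again up to an order-one factor. Factorization enters that argument only as motivation for the assumption. Section 9 of \cite{HO} notes that the idea had not yet led to a general explanation of the conjecture; see \cite{review} for a review.

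I will use factorization directly. Consider a wormhole threaded by a large electric flux, and keep only the region outside a sphere of radius $R$ on one side. In a gauge theory this exterior cannot be combined with an empty interior, because the Gauss constraint would fail on the sphere. In a theory whose Hilbert space factorizes, nothing prevents us from taking the product of the two states. The result has only one asymptotic region, and it is charged. Its energy is the Coulomb energy of the exterior plus the energy of the couplings that cross the sphere. For a local Hamiltonian with bounded couplings, the latter is at most a constant $J$ times the area, \textit{independently of the flux}. By increasing the flux we therefore increase the charge-to-mass ratio.

Let $d\geq4$ be the spacetime dimension and let $\kappa^2=8\pi G$. Under the assumptions stated in sections \ref{cutsec} and \ref{wgcsec}, the results are as follows.
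\begin{itemize}
\item Every charge in the lattice is carried by a state obeying the explicit mass bound \eqref{massbound}. If the gauge coupling $q$ is taken to zero, with $J$ and the range of validity of the Maxwell theory held fixed, the smallest mass per unit charge vanishes at least linearly in $q$.
\item Let $L$ be the radius of the smallest extremal black hole for which the Maxwell description is accurate. A cut at this radius does not form a horizon if
\be\label{criterion}
\kappa^2JL<d-2.
\ee
When this holds there is a horizonless state with the charge of that black hole and with mass
\be\label{headline}
M\leq\left[1-\frac12\left(1-\frac{\kappa^2JL}{d-2}\right)^2\right]M_{\rm ext}.
\ee
The weak gravity conjecture thus holds with its exact coefficient. For several photons one obtains the convex hull condition of \cite{CR}.
\item The right side of \eqref{criterion} cannot be raised by more than a constant factor. There are factorized lattice theories, with cutoff far below the Planck scale, in which no particle is superextremal. There are others that obey \eqref{criterion} but have no superextremal particle of fundamental charge, so the stronger form of the conjecture advocated in \cite{Harlow} does not follow.
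\end{itemize}

The ingredients have separate histories. Bounding the energy of a product state by the couplings across the cut is a standard step in proofs of area laws \cite{WVHC}, and the energy needed to disentangle the vacuum is familiar from discussions of firewalls \cite{BPZ}. The mass of a charged shell in general relativity is classical \cite{ADM,Israel}. The observation that a charge which fits inside its extremal radius without collapsing is superextremal underlies the magnetic argument of \cite{AMNV}, and is used in exact form in \cite{HR}. What is new here is that factorization produces such an object, together with the examples showing how far this can be pushed.

There are also arguments for the conjecture from quite different premises, such as the entanglement of extremal black branes \cite{Montero}. Most recently, the electric and magnetic bounds have been argued for, with exact coefficients, from positivity of the gravitational path integral \cite{DIM,HR}. Those arguments depend on which Euclidean configurations dominate certain amplitudes. Mine uses no path integral and constructs the state, but like \cite{Harlow} it applies only when the factorization problem is solved within bulk field theory. Neither kind of result contains the other.

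In section \ref{cutsec} I state what I assume about the field theory, and in section \ref{masssec} I prove the mass bound. In section \ref{wgcsec} I include gravity and derive the conjecture. In section \ref{cpnsec} I check the assumptions in the \cpn{} model, and in section \ref{examplesec} I construct the limiting examples. Section \ref{commentsec} comments on other kinds of gauge fields. Conventions and the constraint equation are collected in appendix \ref{app}.

\section{Hilbert space structure and the cost of a cut}\label{cutsec}
For now gravity is turned off. I work in a large box with conducting walls, which plays the role of the AdS boundary, and define charge as the flux through the walls. I write $n\equiv d-2$, and $\Omega$ for the area of the unit $n$-sphere.

\begin{assumption}[Factorization]\label{A1}
Space is divided into cells of size $\ell$. The Hilbert space is a tensor product over cells, graded if there are fermions, and the Hamiltonian is a sum of terms that each act on a few neighboring cells. For a ball of radius $R$ write
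\be\label{split}
H=H_{\rm in}+H_{\rm out}+V,
\ee
where $V$ collects the terms that act on both sides of its boundary. Let $\rho_0$ be the vacuum and $\rho_0^{\rm in}$ its restriction to the ball. There is a constant $J>0$ such that for all $R\geq\ell$ and every state $\sigma$ of the exterior,
\be\label{Jdef}
\Tr\left[(\rho_0^{\rm in}\otimes\sigma)V\right]-\Tr\left[\rho_0V\right]\leq J\,\Omega R^n .
\ee
\end{assumption}

I will call $J$ the \textit{cutting tension}. Inequality \eqref{Jdef} is automatic whenever the terms that couple different cells are uniformly bounded. Its left side is then at most twice the sum of the norms of the terms in $V$, and the number of these grows like the area. In that case a value of $J$ can be read off from the Hamiltonian without solving anything. Terms that act within one cell may be unbounded. The assumption therefore covers all finite-range spin systems, lattice fermions, and compact sigma models with bounded potentials, at any coupling. It also allows unbounded scalars with bilinear couplings between cells and vanishing expectation values, since such couplings contribute nothing to the first trace in \eqref{Jdef}.

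Next I need to say what it means for the theory to contain photons. I allow any number of them, and denote by $\cQ$ the vector of canonically normalized charges, which lies in a lattice $\Gamma$. For one photon $\cQ=qQ$ with $Q$ an integer. The Coulomb field of this charge has magnitude
\be
e(r)=\frac{|\cQ|}{\Omega r^n}
\ee
and energy density $e^2/2$. An emergent Maxwell theory is valid only above some length $R_0\geq\ell$ and below some field strength $E_*$, which may be infinite.

\begin{assumption}[Maxwell theory]\label{A2}
There is a constant $K\geq1$ with the following property. If $R\geq R_0$, $\cQ\in\Gamma$ and $e(R)\leq E_*$, then there is a state $\sigma_\cQ$ of the cells outside the ball of radius $R$ which has charge $\cQ$, and in which the density of $H_{\rm out}$ exceeds its vacuum value by at most $Ke(r)^2/2$.
\end{assumption}

Where the Maxwell description is accurate we have $K=1$. I allow $K>1$ so that crude trial states can be used. The state $\sigma_\cQ$ need not be stationary, so it does not matter whether the field later discharges by pair creation.

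Assumption \ref{A2} says nothing about charged matter. The states $\sigma_\cQ$ are what one sees outside the mouth of a wormhole after acting with smeared Wilson lines that thread it, and a solution of the factorization problem is required to reproduce the action of those lines \cite{Harlow}. Pure $U(1)$ lattice gauge theory in its Coulomb phase obeys Assumption \ref{A2}, if flux is allowed through the inner boundary of the exterior region, and yet it has no charged states in a box. What it violates is Assumption \ref{A1}.

\section{Charged states from product states}\label{masssec}
Let $M(\cQ)$ be the lowest energy, measured from the vacuum, among states of charge $\cQ$.

\begin{theorem}\label{T1}
Under Assumptions \ref{A1} and \ref{A2}, for every $\cQ\in\Gamma$ and every $R\geq R_0$ with $|\cQ|\leq E_*\Omega R^n$,
\be\label{massbound}
M(\cQ)\leq J\,\Omega R^n+\frac{K|\cQ|^2}{2(n-1)\Omega R^{n-1}}.
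\ee
\end{theorem}
\begin{proof}
By factorization, $\rho=\rho_0^{\rm in}\otimes\sigma_\cQ$ is a physical state. Charge is measured in the exterior, so $\rho$ has charge $\cQ$. Now compare the three terms of \eqref{split} with their vacuum values. The expectation value of $H_{\rm in}$ is unchanged. That of $V$ increases by at most $J\Omega R^n$. That of $H_{\rm out}$ increases by at most
\be
\int_R^\infty dr\,\Omega r^n\,\frac{K|\cQ|^2}{2\Omega^2r^{2n}}=\frac{K|\cQ|^2}{2(n-1)\Omega R^{n-1}}.
\ee
The variational principle gives \eqref{massbound}.
\end{proof}

Any $\cQ$ is allowed once $R$ is large enough, so the spectrum is complete. To see what else has been gained, set $R=R_0$ and define
\be
M_0\equiv J\Omega R_0^n,\qquad e_0\equiv\min\left(E_*,\ \sqrt{\frac{2(n-1)J}{KR_0}}\right).
\ee
For $|\cQ|\leq e_0\Omega R_0^n$ the second term in \eqref{massbound} is no larger than the first, so all of these charges have $M(\cQ)\leq2M_0$. Take a single photon with $q\leq e_0\Omega R_0^n$. The largest integer $Q$ in this range is at least $e_0\Omega R_0^n/2q$, and for it
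\be\label{linear}
\frac{M}{Q}\leq\frac{4J}{e_0}\,q .
\ee
A weak gauge coupling therefore forces a small mass per unit charge. The theory can achieve this with light particles or with highly charged ones, and the argument does not need to know which.

It is useful to compare with ordinary electrodynamics coupled to a field of mass $m$ and unit charge. There, ending a field $e$ on a surface takes $e/q$ particles per unit area, and the cost $me/q$ grows without limit as $q\to0$. A factorized theory can imitate this only as long as $me/q\lesssim J$.

\section{The weak gravity conjecture}\label{wgcsec}
Now couple the theory to gravity, with $\kappa$ the measured low-energy coupling. Any renormalization of Newton's constant by the constituents is included in $\kappa$, and I will not need to estimate it. I assume that there are no massless scalars, and that all radii are small compared to the AdS radius. An extremal black hole then has mass
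\be\label{Mext}
M_{\rm ext}(\cQ)=\sqrt{\frac{n}{n-1}}\,\frac{|\cQ|}{\kappa}.
\ee
To a state of charge $\cQ$ and mass $M$ I associate the vector $z=\sqrt{n/(n-1)}\,\cQ/\kappa M$. The state is superextremal if $|z|>1$.

The extremal black hole of radius $R$ has mass $M_R\equiv n\Omega R^{n-1}/\kappa^2$, and the field at its horizon is $\sqrt{n(n-1)}/\kappa R$. The smallest one covered by Assumption \ref{A2} thus has radius
\be\label{Ldef}
L\equiv\max(R_0,r_*),\qquad r_*\equiv\frac{\sqrt{n(n-1)}}{\kappa E_*},
\ee
up to rounding to an allowed value of the charge. It is convenient to measure the energy of the cut and the charge in units of the extremal black hole of radius $R$:
\be\label{xy}
x\equiv\frac{J\Omega R^n}{M_R}=\frac{\kappa^2JR}{n},\qquad y\equiv\frac{\kappa\,\cQ}{\sqrt{n(n-1)}\,\Omega R^{n-1}}.
\ee
Then $M_{\rm ext}=M_R|y|$, the condition $e(R)\leq E_*$ becomes $|y|\leq R/r_*$, and Theorem \ref{T1} reads
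\be\label{flat}
M\leq M_R\left(x+\tfrac12K|y|^2\right).
\ee

\subsection{Small backreaction}
Suppose first that $R_0\ll r_*$. Take a single photon, and suppose that the extremal black hole of radius $r_*$ carries many units of charge. We can then choose $R$ with $R_0\leq R\ll r_*$ such that $|y|=R/r_*$ corresponds to an integer charge. Dividing \eqref{flat} by $M_R|y|$ gives
\be\label{weak}
\frac{M}{M_{\rm ext}}\leq\frac{\kappa^2Jr_*}{n}+\frac{KR}{2r_*}.
\ee
If the first term is less than one then $M/M_R=O(R/r_*)$, so gravitational corrections to the mass are of the same small order as the second term. Since $L=r_*$ here, the state is superextremal whenever \eqref{criterion} holds by a margin large compared to $KR/r_*$. In this regime the coefficient in \eqref{criterion} does not depend on $K$, and it follows from Theorem \ref{T1} with gravity treated as a small perturbation.

\subsection{Full backreaction}
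To cut at the horizon radius itself we must solve the gravitational constraints. I will do this semiclassically.

\begin{assumption}[Semiclassical gravity]\label{A3}
Assumptions \ref{A1} and \ref{A2} continue to hold on spherically symmetric slices, with $r$ the area radius and with energies measured locally. The product state has no momentum density, and is spherically symmetric after averaging over a few cells. The geometry is determined by the constraint equations with the expectation value of the energy density as source. The cut is treated as a thin shell, which neglects corrections of relative order $\ell/R$.
\end{assumption}

Charge quantization enters through the covering radius $\delta$ of the lattice of allowed $y$, which is the largest distance from any point to the nearest lattice point. For one photon $\delta=1/2Q_R$, where $Q_R$ is the charge of an extremal black hole of radius $R$. It is small for a black hole that carries many units of each charge.

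\begin{theorem}\label{T2}
Under Assumptions \ref{A1}--\ref{A3}, suppose that for some $R\geq L$
\be\label{cond}
x<1\qquad\text{and}\qquad Kx(2-x)+4K^2\delta^2<1 .
\ee
Then for every unit vector $u$ in charge space there is a horizonless state with $u\cdot z>1$. For $K=1$, condition \eqref{cond} is simply $x+2\delta<1$.
\end{theorem}
\begin{proof}
Choose any lattice point with $|y|\leq1/K$. Since $R\geq r_*$ and $K\geq1$, Assumption \ref{A2} applies, and we may form the product state of Theorem \ref{T1}. We look for time-symmetric initial data with metric $ds^2+r(s)^2d\Omega_n^2$. The momentum constraint is then trivial, and the Hamiltonian constraint is given by \eqref{dmu} and \eqref{jump}.

Inside the ball the energy density vanishes, so space is flat and $r'=1$. The cut has a surface energy density $\tau\leq J$, so just outside it
\be\label{rprime}
r'=1-\frac{\kappa^2\tau R}{n}\geq1-x>0 .
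\ee
The mass function $\mu=\frac12r^{n-1}(1-r'^2)$ therefore starts at a value no larger than $\frac12R^{n-1}x(2-x)$. Farther out the energy density is at most $Ke^2/2$. Integrating \eqref{dmu}, and writing $t=(R/r)^{n-1}\in(0,1]$, we find
\be\label{mubound}
\mu(r)\leq\tfrac12R^{n-1}\left[x(2-x)+K|y|^2(1-t)\right].
\ee
Since $x(2-x)<1$ and $K|y|^2\leq1$, it follows that
\be
r'^2=1-\frac{2\mu}{r^{n-1}}>1-t(2-t)=(1-t)^2\geq0 .
\ee
So $r'$ never vanishes, and the slice extends to infinity with no trapped or marginally trapped sphere. Its ADM mass is $n\Omega\mu(\infty)/\kappa^2$, which by \eqref{mubound} obeys
\be\label{grmass}
M\leq\tfrac12M_R\left[x(2-x)+K|y|^2\right].
\ee
This differs from \eqref{flat} by the binding energy $-M_Rx^2/2$.

We have $u\cdot z>1$ if $M<M_R\,u\cdot y$. By \eqref{grmass} it is enough that $x(2-x)+K|y|^2<2u\cdot y$, or equivalently that
\be\label{ball}
|Ky-u|^2<1-Kx(2-x).
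\ee
It remains to find a lattice point obeying both this and $|y|\leq1/K$. Condition \eqref{cond} implies $\delta<1/K$. Take $y$ within a distance $\delta$ of $(1/K-\delta)u$. Then $|y|\leq1/K$ and $|Ky-u|\leq2K\delta$, so \eqref{ball} follows from \eqref{cond}. Finally, for $K=1$ the second inequality in \eqref{cond} is $4\delta^2<(1-x)^2$.
\end{proof}

For one photon and $K=1$ we can avoid the rounding error by taking $R$ to be exactly the radius of an extremal black hole of integer charge. Setting $|y|=1$ in \eqref{grmass} then gives \eqref{headline}. Notice that the single inequality $x<1$ does two jobs. In \eqref{rprime} it says that the cut is not hidden behind a horizon, and in \eqref{headline} it says that the state is lighter than the extremal black hole. This is why a qualitative requirement, that the product state not collapse, leads to an exact coefficient.

The states we have built will usually decay. Suppose the sector of charge $\cQ$ is described at late times by stable objects, so that near the bottom of its spectrum $\sum_i\cQ_i=\cQ$ and $\sum_im_i\leq M$. If all of them had $u\cdot z_i\leq1$, summing would give $u\cdot z\leq1$. For every $u$ there is therefore a stable object with $u\cdot z_i>1$. This says that the convex hull of the $z_i$ contains the unit ball, which is the condition of \cite{CR}.

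\subsection{Relation to the species bound}
How restrictive is \eqref{criterion}? By \eqref{Ldef} it consists of the two inequalities
\be\label{two}
\kappa^2JR_0<n,\qquad\kappa J<\sqrt{\frac{n}{n-1}}\,E_* .
\ee
The following estimates are only meant for orientation. Take $R_0\sim1/\Lambda$, and $N$ degrees of freedom per cell with couplings of order the cutoff $\Lambda$, so that $J\sim N\Lambda^{d-1}$. The first inequality is then the species bound $\kappa^2N\Lambda^{d-2}\lesssim1$ \cite{Dvali}, which is the input about gravity used in \cite{Harlow,HRRemergence}. The second gives the same bound if the electric field can store a finite fraction of the cutoff energy density, $E_*^2\sim N\Lambda^d$.

At the other extreme, a Maxwell theory that is valid at the length $1/\Lambda$ must at least accommodate its own vacuum fluctuations, so $E_*^2\gtrsim\Lambda^d$. In that case $\kappa^2N^2\Lambda^{d-2}\lesssim1$ suffices. The gauge coupling appears in neither estimate.

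\section{The \cpn{} model revisited}\label{cpnsec}
Let us see how the example of \cite{Harlow} fits in. I use lattice units and write $D=d-1$. Each site $i$ carries a unit vector $z_i\in\mathbb{C}^N$, defined up to a phase, and
\be
H=\frac{g^2}{N}\sum_i\pi_i\pi_i^\dagger-\frac{2N}{g^2}\sum_{\langle ij\rangle}|z_i^\dagger z_j| .
\ee
Each bond term lies between $-2N/g^2$ and $0$. Assumption \ref{A1} therefore holds at every $N$, with $J\leq cN/g^2$. Here and below $c$ denotes a positive constant that depends only on $d$ and may change from line to line.

I will check Assumption \ref{A2} at leading order in $1/N$, which is the order at which the Coulomb phase is established in \cite{Harlow}. On the link $l=\langle ij\rangle$ write $z_i^\dagger z_j=w_le^{i\theta_l}$. The phase $e^{i\theta_l}$ is the emergent Wilson link. At large $N$ the modulus $w_l$ approaches a constant $w>0$ and the plaquette angles are small. Zeros of $w_l$ and monopoles do not appear in the $1/N$ expansion, so we may use smeared Wilson lines $e^{iF}$ with $F=\sum_lk_l\theta_l$. Take $k_l$ to be the lattice Coulomb field of total flux $Q$, with its source inside the ball. The lines can be ended there on the phase of a component of $z$. How this is done does not matter, because we keep only the exterior.

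The ground state wave function $\Psi_0$ is real. Multiplying it by $e^{iF}$ leaves the potential energy unchanged, and raises the kinetic energy at site $i$ by $(g^2/N)\langle|\partial F/\partial z_i|^2\rangle$. This is exactly quadratic in the flux, so we may take $E_*=\infty$. To find the coefficient, note that
\be
\frac{\partial\theta_l}{\partial z_j}=\frac{z_i^\dagger}{2i\,z_i^\dagger z_j}.
\ee
At an exterior site the components along $z_j^\dagger$ cancel in $\partial F/\partial z_j$, because $k$ is divergence-free there. The remaining part of this vector has squared norm $(w^{-2}-1)/4$. Each site meets $2D$ links and each link meets two sites, so by the Cauchy--Schwarz inequality the energy per link is at most
\be
\frac{Dg^2}{N}\left(w^{-2}-1\right)k_l^2 .
\ee
The Maxwell energy per link is $q^2k_l^2/2$, so we can take $K$ of order $g^2(w^{-2}-1)/Nq^2$.

For $g$ of order one, the induced coupling is $1/q^2\sim N$ when $d>4$ \cite{Harlow}, and $K$ is of order one. Theorem \ref{T2} then gives a superextremal particle provided $\kappa^2N\Lambda^{d-2}$ is below a constant. Since the charged particles of this model have unit charge, we recover the conclusion of \cite{Harlow}. In $d=4$ the coupling runs, and $K\sim\log(\Lambda/m)$ when the charged particles have mass $m\ll\Lambda$. The general bound then loses a logarithm compared to the direct calculation, because it makes no use of the fact that the particles are light.

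\section{Factorization without weak gravity}\label{examplesec}
One might hope to drop the condition \eqref{criterion}, or to show that the superextremal state has fundamental charge. In this section I show that neither is possible.

\subsection{The model}
Put a rotor on each link of a cubic lattice, with angle $\theta_l$ and integer momentum $E_l=-i\partial/\partial\theta_l$. Links lying in the walls of the box are frozen at $\theta_l=0$. The Hilbert space is the full tensor product over the remaining links, with no Gauss constraint. Let $Q_i$ be the lattice divergence of $E$ at an interior site $i$, so that the flux through the walls is $Q=\sum_iQ_i$, and take
\be\label{model}
H=\frac{q_0^2}{2}\sum_lE_l^2+\frac{1}{q_0^2}\sum_p(1-\cos\theta_p)+m\sum_i\min\left(|Q_i|,Q_c\right).
\ee
Here $\theta_p$ is the plaquette angle, and $m$ and $Q_c$ are positive parameters. Models of this type are well known. They are gauge--Higgs systems in unitary gauge \cite{FS}, and are used to obtain emergent photons in systems of bosons \cite{MS}. I have capped the last term at $Q_c$ to make it bounded.

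Every $Q_i$ commutes with $H$. The sector in which they all vanish is pure lattice gauge theory \cite{KS}. I will use the standard fact that for $d\geq4$ and small $q_0$ this theory is in a Coulomb phase, with $q\approx q_0$.\footnote{Rigorous proofs of the Coulomb phase are available in the four-dimensional Euclidean formulation \cite{Guth,FrSp}. The lower bound \eqref{lower} does not depend on it.} The exterior states of Assumption \ref{A2} are those of the pure gauge theory, and the last term of \eqref{model} vanishes on them. The electric energy is exactly quadratic, so $E_*=\infty$, $K\approx1$, and $L=R_0$ is a fixed number of lattice spacings. The first term of \eqref{model} acts on single links and the other two are bounded, so Assumption \ref{A1} holds with
\be\label{Jmodel}
J=c\left(q_0^{-2}+mQ_c\right).
\ee

\subsection{The spectrum}
Let $\mathcal{E}_0$ be the ground state energy of the pure gauge theory. I claim that any state $\psi$ with definite $Q_i$ obeys
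\be\label{lower}
\langle H\rangle-\mathcal{E}_0\geq\sum_i\left[\frac{q_0^2Q_i^2}{8D}+m\min\left(|Q_i|,Q_c\right)\right].
\ee
To prove this, decompose $E$ orthogonally into the gradient of a function vanishing on the walls and a divergence-free part $P_\perp E$. Then
\be
\sum_lE_l^2=\sum_{ij}Q_i(-\Delta)^{-1}_{ij}Q_j+|P_\perp E|^2,
\ee
where $\Delta$ is the Dirichlet lattice Laplacian. Since $0<-\Delta\leq4D$, the first term is at least $\sum_iQ_i^2/4D$.

For the second term, note that a gauge transformation multiplies $\psi(\theta)$ by a phase. The function $|\psi|$ is therefore gauge-invariant, and is a normalized state of the pure gauge theory. Pointwise in $\theta$ we have the diamagnetic inequality
\be
\big|P_\perp\partial_\theta\psi\big|^2\geq\big|P_\perp\partial_\theta|\psi|\big|^2=\big|\partial_\theta|\psi|\big|^2 .
\ee
The plaquette energy is the same for $\psi$ and $|\psi|$. So the transverse electric energy and the plaquette energy of $\psi$ add up to at least the energy of $|\psi|$, which is at least $\mathcal{E}_0$. This proves \eqref{lower}, and shows in particular that the vacuum is that of the pure gauge theory.

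\subsection{Two choices of parameters}
First take $m\geq1$ and $Q_c=8Dm/q_0^2$. Each bracket in \eqref{lower} is then at least $m|Q_i|$. For $|Q_i|\leq Q_c$ this is supplied by the second term, and otherwise by the first. Hence
\be\label{case1}
M(Q)\geq m|Q|,\qquad J\leq c\,\frac{m^2}{q^2}.
\ee
Every state thus has $M/|Q|\geq c\,q\sqrt J$. The upper bound \eqref{linear} has the same form, so it is optimal up to a constant for all $m\geq1$ and all small $q$.

Now couple this model to gravity with $\kappa=2q/m$. By \eqref{Mext} and \eqref{case1}, none of its particles is superextremal. Yet $\kappa^2JL$ is bounded by a constant that depends only on $d$. The right side of \eqref{criterion} therefore cannot be replaced by an arbitrarily large number.

If instead we fix $m=1$ and $\kappa\ll1$ and send $q\to0$, every particle misses the bound by a factor of at least order $\kappa/q$, which diverges. This theory has a factorized Hilbert space, a complete spectrum, a fixed number of fields, and a cutoff far below the Planck scale. If these properties are all that is meant by a field-theoretic solution of the factorization problem, it is a counterexample to the expectation of \cite{Harlow}. Theorem \ref{T2} identifies what has gone wrong. The product states exist in the Hilbert space, but they cost so much energy that gravity cannot be neglected in them even at the lattice scale.

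Second, take $Q_c=1$ and $m=1/q_0^2$, so that $J\leq c/q^2$. Set $\kappa=\eta q$ with $\eta$ small and fixed. At $R=L$ we have $x=O(\eta^2)$ and $\delta=O(\eta q^2)$, so Theorem \ref{T2} applies and there are superextremal states. But by \eqref{lower} every charged state has $M\geq m$, so a superextremal one must have
\be
|Q|>\sqrt{\frac{n-1}{n}}\,\frac{\kappa m}{q}\approx\sqrt{\frac{n-1}{n}}\,\frac{\eta}{q^2}.
\ee
The smallest superextremal charge can be made as large as we like. This is consistent with the failure of the strong forms of the conjecture in some string compactifications \cite{HRRsub}.

In this last example the charges do not fluctuate in the vacuum, and the Maxwell term is put in by hand. The loop arguments of \cite{Harlow,HRRemergence} do not apply to it, although the conjecture holds and Theorem \ref{T2} predicts that it does.

\section{Comments on other gauge fields}\label{commentsec}
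Theorem \ref{T1} uses only that the charge is measured at infinity and that we know the energy of the exterior field. In four dimensions we may therefore take $\Gamma$ to be the lattice of electric and magnetic charges, provided Assumption \ref{A2} holds for magnetic fields as well. Theorem \ref{T2} then gives the dyonic convex hull condition. The bound on $\delta$ is now a real restriction at weak coupling, since it requires $R\gtrsim\kappa/q$.

For a $p$-form potential with $d-p\geq3$ we can cut along $\mathbb{S}^n\times\mathbb{R}^{p-1}$, where now $n=d-p-1$. Under the corresponding assumptions, \eqref{massbound} and \eqref{linear} hold per unit volume and bound the tension of a charged brane. They also hold in the presence of massless scalars. In both cases the extremality bound differs from \eqref{Mext} \cite{HRRsharp}, and I have not worked out the analogue of Theorem \ref{T2}.

Theorem \ref{T2} can also be read in reverse. In minimal $\mathcal{N}=2$ supergravity in four dimensions, the extremal black holes charged under the graviphoton saturate a Bogomolny bound \cite{GH}, and there are no superextremal states. If such a photon obeyed Assumptions \ref{A1}--\ref{A3} with $K=1$, its cutting tension would have to satisfy
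\be
J\geq(1-2\delta)\,\frac{d-2}{\kappa^2L}.
\ee
Up to the small correction from charge quantization, this is the tension at which a cut of radius $L$ forms a horizon. So the factorization problem for this gauge field cannot be solved by any field theory whose product states escape collapse at that radius.

This marks the limit of what has been shown. I have not derived the weak gravity conjecture for an arbitrary theory of quantum gravity, in which the photon and the graviton may emerge together and there may be no bulk tensor product at all. Within the field-theoretic setting of \cite{Harlow}, the conjecture follows from \eqref{criterion}, and it can fail once \eqref{criterion} is violated by more than a constant factor.

\appendix
\section{Conventions and the constraint equation}\label{app}
For one photon the low-energy action is
\be
S=\int d^dx\sqrt{-g}\left(\frac{\mathcal{R}}{2\kappa^2}-\frac{1}{4q^2}F_{\mu\nu}F^{\mu\nu}\right),
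\ee
with integer charges. The canonically normalized electric field is $e=|F_{tr}|/q$ in an orthonormal frame. For several photons I choose a basis in which the kinetic term is canonical, and $\Gamma$ is the charge lattice in that basis.

On a time-symmetric slice with metric $ds^2+r(s)^2d\Omega_n^2$ and energy density $\varepsilon$, the Hamiltonian constraint sets the scalar curvature of the slice equal to $2\kappa^2\varepsilon$:
\be\label{ham}
-\frac{2n\,r''}{r}+\frac{n(n-1)(1-r'^2)}{r^2}=2\kappa^2\varepsilon .
\ee
Multiplying by $r^nr'/2n$ turns the left side into the derivative of $\mu\equiv\frac12r^{n-1}(1-r'^2)$, so that
\be\label{dmu}
\frac{d\mu}{dr}=\frac{\kappa^2}{n}\,r^n\varepsilon .
\ee
The ADM mass is $M=n\Omega\mu(\infty)/\kappa^2$. Integrating \eqref{ham} across a thin shell of surface energy density $\tau$ at $r=R$ gives the jump
\be\label{jump}
r'_{\rm out}-r'_{\rm in}=-\frac{\kappa^2\tau R}{n}.
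\ee

For a pure Coulomb field, $\varepsilon=|\cQ|^2/2\Omega^2r^{2n}$, and \eqref{dmu} gives the Reissner--Nordstr\"om solution
\be
r'^2=1-\frac{2\kappa^2M}{n\Omega r^{n-1}}+\frac{\kappa^2|\cQ|^2}{n(n-1)\Omega^2r^{2n-2}}.
\ee
The right side has a double zero when $M$ is given by \eqref{Mext}. The zero lies at $r=R$ when $|y|=1$ in the notation of \eqref{xy}. The mass is then $M_R$ and the field at the horizon is $\sqrt{n(n-1)}/\kappa R$, as used in section \ref{wgcsec}.

\end{document}
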